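\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{main}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The $\bar{\partial}$-Neumann problem at a corner]
{Corner singularities of the $\bar{\partial}$-Neumann problem:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehsani proved that, on the product of two half-planes, the solution of
the $\bar{\partial}$-Neumann problem with Schwartz data is a combination,
with smooth coefficients, of $1$, $\log(y_1^2+y_2^2)$ and
$\arctan(y_1/y_2)$. We give a short, self-contained proof. Up to a smooth
function, the solution is a difference of two Laplace integrals in the
variables $y_2\pm iy_1$, and each of these has a logarithmic singularity.
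\end{abstract}

\maketitle

\section{Introduction}

Given a $(0,1)$-form $f$ on a domain in $\mathbb{C}^n$, the
$\bar{\partial}$-Neumann problem asks for a form $u$ with
\[
(\bar{\partial}\bar{\partial}^{\ast}+\bar{\partial}^{\ast}\bar{\partial})u=f
\]
such that the complex normal components of $u$ and $\bar{\partial}u$
vanish on the boundary. If the domain is smoothly bounded and strictly
pseudoconvex, Kohn's theory \cite{FK} shows that $u$ is smooth up to the
boundary whenever $f$ is. This fails in the presence of corners.

Ehsani \cite{Eh1} described the failure exactly for the product of two
half-planes: the only singularities are a logarithm and an arctangent,
with smooth coefficients. He went on to treat the bi-disc \cite{Eh2},
other straight edges \cite{Eh3}, products of planar domains \cite{Eh4},
and the Dirichlet problem on products \cite{Eh5}. There is also a general
theory of edge asymptotics for elliptic boundary problems (see, for
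instance, \cite{MR}), but the $\bar{\partial}$-Neumann conditions are not
elliptic.

The proof in \cite{Eh1} first establishes regularity away from the corner.
It then expands the Fourier transform of $\partial u_1/\partial\bar{z}_2$
in the two frequencies dual to $y_1=\Im z_1$ and $y_2=\Im z_2$, and matches
the terms with a triply indexed family of recursively defined functions.
Finally it recovers $u_1$ by solving a $\bar{\partial}$-equation, removing
along the way terms which are singular on a whole face. The same expansion
and family of functions underlie \cite{Eh2,Eh3,Eh5}.

Our proof needs none of these steps. We leave $y_2$ untransformed and
subtract the solution of a Dirichlet problem on a half-space. What remains
is, up to a smooth function,
\begin{equation}
\label{idea}
\int_0^1 \sin(y_1/s)\,e^{-y_2/s}A(x,y_2,s)\,ds,
\end{equation}
where $x=(\Re z_1,\Re z_2)$ and $A$ is explicit and smooth up to $s=0$.
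Taylor's formula in $s$ shows that this integral is a combination of $1$
and $\log(y_2\pm iy_1)$ with smooth coefficients. That is the theorem, and
it includes regularity away from the corner.

The solution formula and the uniqueness argument below are Ehsani's, as are
the uses of integration by parts to expand the data and of Borel's theorem
to sum the expansion. Lemma \ref{laplace} is classical. It is the kind of
computation by which Boutet de Monvel and Sj\"ostrand \cite{BS} obtain the
logarithmic term of the Bergman kernel. We prove all of these statements
here, quoting only standard facts of real analysis. Our contribution is the
reduction to (\ref{idea}).

Section \ref{solution} gives the formula for the solution, with existence
and uniqueness. The theorem is stated and proved in Section \ref{corner}.

\section{A formula for the solution}
\label{solution}

Write $z_j=x_j+iy_j$, $x=(x_1,x_2)$, $y=(y_1,y_2)$, and let
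$\Omega=\{y_1>0,\ y_2>0\}\subset\mathbb{C}^2$. A function is in
$C^n(\overline{\Omega})$ if its derivatives of order at most $n$ extend
continuously to $\overline{\Omega}$. It is in
$\mathcal{S}(\overline{\Omega})$ if it is in $C^{\infty}(\overline{\Omega})$
and all its derivatives decrease rapidly. By Seeley's extension theorem
\cite{Se}, every such function is the restriction of a Schwartz function on
$\mathbb{R}^4$.

On $\Omega$ the $\bar{\partial}$-Neumann problem for
$u_1d\bar{z}_1+u_2d\bar{z}_2$, with data $f_1d\bar{z}_1+f_2d\bar{z}_2$,
splits into two scalar problems. In the normalization of \cite{Eh1}, the
one for $u=u_1$ is
\begin{equation}
\label{bvp}
\Delta u=g\ \text{ in }\Omega,\qquad
u=0\ \text{ on }y_1=0,\qquad
\frac{\partial u}{\partial\bar{z}_2}=0\ \text{ on }y_2=0,
\end{equation}
with $g=-2f_1$. The problem for $u_2$ is obtained by exchanging the
indices. Following \cite{Eh1}, we call $u$ a \emph{solution} if
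$\Delta u=g$ in $\Omega$ and, for some $p,q\in(2,\infty)$,
\[
u,\ \frac{\partial u}{\partial\bar{z}_2}\in L^p(\Omega),\qquad
\big\|u|_{y_1=\varepsilon}\big\|_{L^q}
+\Big\|\frac{\partial u}{\partial\bar{z}_2}\Big|_{y_2=\varepsilon}\Big\|_{L^q}
\rightarrow0\quad\text{as }\varepsilon\rightarrow0.
\]

Let $g\in\mathcal{S}(\overline{\Omega})$, and fix a Schwartz extension of
$g$ to $\mathbb{R}^4$. Let $\hat{g}(\xi,y_1,y_2)$ be its Fourier transform
in $x$. For $\xi\in\mathbb{R}^2$, $\eta>0$ and $t\in\mathbb{R}$ put
\[
G(\xi,\eta,t)=\int_0^{\infty}\sin(\eta y_1)\,\hat{g}(\xi,y_1,t)\,dy_1 .
\]
The inverse transform is
\[
TW(x,y)=\frac{1}{2\pi^3}\int_0^{\infty}\!\int_{\mathbb{R}^2}
e^{ix\cdot\xi}\sin(\eta y_1)\,W(\xi,\eta,y_2)\,d\xi\,d\eta ,
\]
so that $TG=g$ as distributions on $\Omega$. We use the abbreviations
\[
\zeta=\sqrt{|\xi|^2+\eta^2},\qquad
\sigma=\sqrt{\xi_1^2+\eta^2},\qquad
\kappa=\frac{\zeta+\xi_2}{\zeta-\xi_2}=\frac{(\zeta+\xi_2)^2}{\sigma^2}.
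\]
Note that $\eta\leq\sigma\leq\zeta$ and $1+\kappa\leq5\zeta^2/\sigma^2$.

Let $m=(1+\eta^2)^{-1}(1+|\xi|)^{-N}$, where $N\geq3$ may be taken as large
as we wish. Both $m$ and $m/\sigma$ are in $L^r(d\xi\,d\eta)$ for
$1\leq r<2$. Constants implied by $\lesssim$ may depend on $g$, on $N$, on
Lebesgue exponents and on the number of derivatives taken. Using
$|\sin(\eta y_1)|\leq\eta y_1$ for $\eta\leq1$, and one integration by parts
for $\eta\geq1$, we get
\begin{equation}
\label{Gest}
|\partial_t^kG|\lesssim\frac{\eta\,m}{1+|t|},\qquad k\geq0 .
\end{equation}

For $y_2\geq0$ define
\begin{equation}
\label{U}
U(\xi,\eta,y_2)=-\frac{1}{2\zeta}\int_0^{\infty}
\Big(e^{-\zeta|y_2-t|}+\kappa\,e^{-\zeta(y_2+t)}\Big)G(\xi,\eta,t)\,dt .
\end{equation}
This is the formula of \cite[Section 2]{Eh1}, written with the sine
transform in place of an odd reflection.

\begin{prop}
\label{exist}
The function $u=TU$ is a solution of (\ref{bvp}), for all
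$p,q\in(2,\infty)$, and there is no other solution.
\end{prop}

\begin{proof}
Differentiating (\ref{U}) gives $\partial_{y_2}^2U-\zeta^2U=G$. It also
shows that $V=(\partial_{y_2}+\xi_2)U$ equals
\[
-\frac{1}{2\zeta}\int_0^{\infty}
\Big(\big(\xi_2-\zeta\operatorname{sgn}(y_2-t)\big)e^{-\zeta|y_2-t|}
-(\xi_2+\zeta)e^{-\zeta(y_2+t)}\Big)G\,dt ,
\]
which vanishes at $y_2=0$. The kernels of $U$ and $V$ are bounded by
$3\zeta\sigma^{-2}e^{-\zeta|y_2-t|}$ and $2e^{-\zeta|y_2-t|}$,
respectively. By Young's inequality and (\ref{Gest}),
\begin{equation}
\label{UVest}
\|U\|_{L^p(dy_2)}\lesssim m/\sigma,\qquad
\|V\|_{L^p(dy_2)}\lesssim m,\qquad 2<p\leq\infty .
\end{equation}
Hence $TU$ and $TV$ converge absolutely, $\Delta u=TG=g$, and
$\partial u/\partial\bar{z}_2=\frac{i}{2}TV$.

Let $p,q\in(2,\infty)$, with conjugate exponents $p',q'$. The inequalities
of Hausdorff--Young and Minkowski give
\[
\|TW\|_{L^p(\Omega)}\lesssim
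\big\|\,\|W\|_{L^p(dy_2)}\big\|_{L^{p'}(d\xi\,d\eta)},
\]
so $TU$ and $TV$ are in $L^p(\Omega)$. The same inequalities, applied for
fixed $\eta$, and the bound $|\sin(\eta\varepsilon)|\leq\sigma\varepsilon$
give
\[
\big\|u|_{y_1=\varepsilon}\big\|_{L^q}\lesssim
\varepsilon\int_0^{\infty}\|m\|_{L^{q'}(d\xi)}\,d\eta\lesssim\varepsilon .
\]
Finally, $V|_{y_2=\varepsilon}\rightarrow0$ in $L^{q'}$ by dominated
convergence, so $TV|_{y_2=\varepsilon}\rightarrow0$ in $L^q$. Thus $u$ is a
solution.

For uniqueness we use two facts. A harmonic function in
$L^p(\mathbb{R}^d)$ is zero, by the mean value property. A harmonic
function which tends to zero in $L^q$ at a flat boundary has a harmonic odd
extension: mollify in the tangential variables, apply Schwarz reflection,
and pass to the limit.

Now let $v$ be the difference between $u$ and another solution, extended to
be odd in $y_1$. It is harmonic for $y_2>0$. The odd extension of
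$\partial v/\partial\bar{z}_2$ in $y_2$ is harmonic on $\mathbb{R}^4$ and
lies in $L^p$, so it is zero. Therefore $v$ is holomorphic in $z_2$, and
hence harmonic in $z_1\in\mathbb{C}$. Since $v(\cdot,z_2)\in L^p(\mathbb{C})$
for almost every $z_2$, we conclude that $v=0$.
\end{proof}

\section{Singularities at the corner}
\label{corner}

We can now state the theorem of \cite{Eh1}.

\begin{main}
Let $f_1,f_2\in\mathcal{S}(\overline{\Omega})$, and let
$u_1d\bar{z}_1+u_2d\bar{z}_2$ be the solution of the
$\bar{\partial}$-Neumann problem on $\Omega$ with data
$f_1d\bar{z}_1+f_2d\bar{z}_2$. There are
$\alpha_j,\beta_j,\gamma_j\in C^{\infty}(\overline{\Omega})$ such that, on
all of $\Omega$,
\[
u_j=\alpha_j\log(y_1^2+y_2^2)+\beta_j
+\gamma_j\arctan\left(\frac{y_1}{y_2}\right),\qquad j=1,2 .
\]
\end{main}

We need two lemmas. The first produces the singularities. It uses Borel's
theorem in the following form: given $c_{jk}\in C^{\infty}(\mathbb{R}^2)$,
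$j,k\geq0$, there is $a\in C^{\infty}(\mathbb{R}^4)$ with
$\partial_{y_1}^j\partial_{y_2}^ka(x,0)=c_{jk}(x)$ for all $j,k$. (Apply
\cite[Theorem 1.2.6]{Hor} in $y_1$ and then in $y_2$, with a partition of
unity.)

\begin{lemma}
\label{laplace}
Let $A\in C^{\infty}(\overline{\Omega}\times[0,1])$, and let $w$ be either
of $y_2\pm iy_1$. There are $a,b\in C^{\infty}(\overline{\Omega})$ such that,
on $\Omega$,
\[
I:=\int_0^1e^{-w/s}A(x,y,s)\,ds=a\log w+b ,
\]
where $\log$ is the principal branch.
\end{lemma}

\begin{proof}
For $\Re w>0$ and $k\geq0$ let $E_k(w)=\int_0^1e^{-w/s}s^{k-1}ds$ and
\[
F_k(w)=E_k(w)+\frac{(-w)^k}{k!}\log w .
\]
Since $E_0'=-e^{-w}/w$ and $E_k'=-E_{k-1}$ for $k\geq1$, we have
\[
F_0'=\frac{1-e^{-w}}{w},\qquad F_k'=-F_{k-1}-\frac{(-w)^{k-1}}{k!}.
\]
By induction every $F_k$ extends to an entire function.

For $n\geq1$, Taylor's formula gives
$A=\sum_{k=1}^nA_k(x,y)s^{k-1}+s^nR_n$, with $R_n$ smooth on
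$\overline{\Omega}\times[0,1]$. Put $P_n=\sum_{k=1}^nA_k(-w)^k/k!$. Then
\begin{equation}
\label{finite}
I+P_n\log w=\sum_{k=1}^nA_kF_k(w)+\int_0^1e^{-w/s}s^nR_n\,ds
\ \in\ C^n(\overline{\Omega}),
\end{equation}
because $|e^{-w/s}|\leq1$ and each derivative of the integrand costs at
most a factor $1/s$.

The difference $P_{n+1}-P_n$ is a smooth multiple of $w^{n+1}$. So Borel's
theorem gives one function $a$ such that, for every $n$, the derivatives of
$a+P_n$ of order at most $n$ vanish at $y=0$. The derivatives of
$(a+P_n)\log w$ of order at most $n$ are then $O(|y|\log(1/|y|))$ as
$y\rightarrow0$, locally uniformly in $x$. Since $\log w$ is smooth on
$\overline{\Omega}\setminus\{y=0\}$, it follows that
$(a+P_n)\log w\in C^n(\overline{\Omega})$. Subtracting this from
(\ref{finite}), we find that $b=I-a\log w$ is in $C^n(\overline{\Omega})$
for every $n$.
\end{proof}

The second lemma says that $G$ is a smooth function of $1/\eta$.

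\begin{lemma}
\label{symbol}
Let $\Gamma(\xi,s,t)=G(\xi,1/s,t)$. For all $j,k,N\geq0$,
\[
|\partial_s^j\partial_t^k\Gamma|\lesssim(1+|\xi|)^{-N},
\qquad 0<s\leq1,\quad t\in\mathbb{R}.
\]
\end{lemma}

\begin{proof}
Integrating by parts $2j$ times,
\begin{equation}
\label{parts}
\Gamma=\sum_{l=0}^{j-1}(-1)^ls^{2l+1}\partial_{y_1}^{2l}\hat{g}(\xi,0,t)
+(-1)^j\int_0^{\infty}s^{2j}\sin(y_1/s)\,
\partial_{y_1}^{2j}\hat{g}(\xi,y_1,t)\,dy_1 .
\end{equation}
Apply $\partial_s^j\partial_t^k$. The estimate follows because $\hat{g}$ is
a Schwartz function and
$|\partial_s^j(s^{2j}\sin(y_1/s))|\lesssim(1+y_1)^j$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $\arctan(y_2/y_1)=\pi/2-\arctan(y_1/y_2)$, it is enough to treat
$u_1=TU$. In the first term of (\ref{U}), write the integral over $t>0$ as
the integral over $\mathbb{R}$ minus the integral over $t<0$. This gives
$U=U_0+e^{-\zeta y_2}B$, where
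\begin{align*}
U_0&=-\frac{1}{2\zeta}\int_{-\infty}^{\infty}
e^{-\zeta|t|}\,G(\xi,\eta,y_2+t)\,dt,\\
B&=\frac{1}{2\zeta}\int_0^{\infty}e^{-\zeta t}
\big(G(\xi,\eta,-t)-\kappa\,G(\xi,\eta,t)\big)\,dt .
\end{align*}
Accordingly $u_1=v_0+v_1+v_2$, where $v_0=TU_0$, and $v_1$, $v_2$ are the
parts of $T(e^{-\zeta y_2}B)$ coming from $\eta<1$ and $\eta\geq1$.

\emph{The term $v_0$ is smooth.} By (\ref{Gest}),
$(1+\eta)|\partial_{y_2}^kU_0|\lesssim m/\sigma+m$. We may therefore
differentiate $TU_0$ under the integral any number of times in $x$ and
$y_2$, and once in $y_1$, and the results are continuous on
$\overline{\Omega}$. Also $\partial_{y_2}^2U_0-\zeta^2U_0=G$, so that
\[
\partial_{y_1}^2v_0
=g-(\partial_{x_1}^2+\partial_{x_2}^2+\partial_{y_2}^2)v_0 .
\]
Induction on the number of $y_1$ derivatives gives
$v_0\in C^{\infty}(\overline{\Omega})$.

\emph{The term $v_1$ is smooth.} By (\ref{Gest}), $|B|\lesssim m/\sigma$.
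Each derivative of $e^{ix\cdot\xi}\sin(\eta y_1)e^{-\zeta y_2}$ costs at
most a factor $\zeta$, and $\zeta\leq1+|\xi|$ when $\eta<1$. As $N$ is
arbitrary, $v_1\in C^{\infty}(\overline{\Omega})$.

\emph{The term $v_2$ has the form (\ref{idea}).} Put $s=1/\eta$ and
$\rho=\sqrt{1+s^2|\xi|^2}$. Then
\[
\frac{1}{\zeta}=\frac{s}{\rho},\qquad
\zeta=\frac{1}{s}+\frac{s|\xi|^2}{1+\rho},\qquad
\kappa=\frac{(\rho+s\xi_2)^2}{1+s^2\xi_1^2}.
\]
Substituting $t=\tau/\zeta$ in $B$ and $\eta=1/s$ in $T$, we obtain
\[
v_2=\int_0^1\sin(y_1/s)\,e^{-y_2/s}A(x,y_2,s)\,ds ,
\]
where
\begin{multline}
\label{A}
A=\frac{1}{4\pi^3}\int_{\mathbb{R}^2}\int_0^{\infty}
\exp\Big(ix\cdot\xi-\frac{s|\xi|^2y_2}{1+\rho}-\tau\Big)\\
\times\Big(\Gamma\big(\xi,s,-s\tau/\rho\big)
-\kappa\,\Gamma\big(\xi,s,s\tau/\rho\big)\Big)
\frac{d\tau\,d\xi}{\rho^2}.
\end{multline}
The denominators $\rho$, $1+\rho$ and $1+s^2\xi_1^2$ are at least $1$. So
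$1/\rho$, $1/(1+\rho)$, $\kappa$ and all their $s$ derivatives are bounded
on $0\leq s\leq1$ by polynomials in $|\xi|$. The exponential has modulus at
most $e^{-\tau}$. By Lemma \ref{symbol}, each derivative of the integrand
with respect to $(x,y_2,s)$ is therefore
\[
\lesssim(1+y_2+\tau)^Me^{-\tau}(1+|\xi|)^{-3}
\]
for some $M$. Thus every derivative of $A$ is bounded for $0<s\leq1$ and
bounded $y_2$, and $A$ extends to a function in
$C^{\infty}(\overline{\Omega}\times[0,1])$.

Now let $w=y_2+iy_1$. Since
\[
\sin(y_1/s)\,e^{-y_2/s}=\frac{1}{2i}\big(e^{-\bar{w}/s}-e^{-w/s}\big),
\]
Lemma \ref{laplace} gives $u_1=a_+\log w+a_-\log\bar{w}+\beta_1$ with
$a_{\pm},\beta_1\in C^{\infty}(\overline{\Omega})$. On $\Omega$,
\[
\log(y_2\pm iy_1)=\frac12\log(y_1^2+y_2^2)
\pm i\arctan\left(\frac{y_1}{y_2}\right),
\]
so the theorem holds with $\alpha_1=(a_++a_-)/2$ and
$\gamma_1=i(a_+-a_-)$.
\end{proof}

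The finite expansions of \cite[Theorem 3.1]{Eh1} follow on replacing
$\alpha_j$, $\beta_j$, $\gamma_j$ by their Taylor polynomials of degree $n$
in $y$. The error is in $C^n(\overline{\Omega})$, by the estimate at the end
of the proof of Lemma \ref{laplace}.

\begin{remark}
The proof also gives the leading singularity. We have
$\Gamma=s\hat{g}(\xi,0,t)+O(s^3)$ by (\ref{parts}), and
$\kappa=1+2s\xi_2+O(s^2)$. Inserting these in (\ref{A}) yields
\[
A=\frac{4i}{\pi}\,\frac{\partial g}{\partial\bar{z}_2}(x,0)\,s^2+O(s^3).
\]
By (\ref{finite}) with $n=3$, and since $g=-2f_1$,
\[
u_1-\frac{4i}{3\pi}\,\frac{\partial f_1}{\partial\bar{z}_2}(x,0)\,
\Im\big(w^3\log w\big)\in C^3(\overline{\Omega}),\qquad w=y_2+iy_1 .
\]
So $u_1$ always belongs to $C^2(\overline{\Omega})$, and it belongs to
$C^3(\overline{\Omega})$ exactly when $\partial f_1/\partial\bar{z}_2$
vanishes on the corner $y=0$.
\end{remark}

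\end{document}
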